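\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\FM}{FM}
\DeclareMathOperator{\GC}{GC}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\osp}{\mathfrak{osp}^{<0}_H}
\newcommand{\gM}{\mathfrak{g}_M}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\CE}{\mathcal{C}^*_{CE}}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\newcommand{\cut}{\smallsetminus}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmL}{Theorem}
\renewcommand{\thethmL}{\Alph{thmL}}
\theoremstyle{definition}
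\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{\Large A short construction of the characteristic classes\\ of framed fibre bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We give a short proof of Prigge's theorem that configuration space integrals define characteristic classes of framed fibre bundles with closed fibres. The model of the total space, its ortho-symplectic connection and the propagator all come from one induction over the Serre filtration.
\end{abstract}

\section{Introduction}

Kontsevich \cite{Ko94} attached characteristic classes to framed bundles of punctured odd-dimensional homology spheres. One chooses a differential form on the fibrewise configuration space of two points, the propagator, places a copy of it on each edge of a graph, and integrates over the positions of the vertices. By Stokes' theorem, cocycles of graphs give closed forms on the base. Watanabe \cite{Wa09} showed that these classes detect non-trivial disc bundles.

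For a single closed manifold $M$, Campos and Willwacher \cite{CW23} used the same integrals to build real models of the configuration spaces of $M$. Prigge \cite{Pri25} combined the two constructions and obtained characteristic classes of framed bundles with closed fibres. The purpose of this paper is to give a simpler proof of his two theorems.

\medskip
We first describe the objects involved. Let $M$ be a closed, connected manifold of dimension $d$ and put $H=H^*(M;\R)$. The dg Lie algebra $\GC_H$ of \cite{CW23} is dual to the span of connected graphs whose vertices are decorated by reduced cohomology classes. Its structure is dual to contracting an edge and to replacing an edge by the diagonal class. The Lie algebra $\osp$ of endomorphisms of $H$ of negative degree that preserve the Poincar\'e pairing acts on the decorations.

A smooth fibre bundle $\pi\colon E\to B$ is \emph{framed} if its vertical tangent bundle is trivialized. We identify one fibre with $M$. If $B$ is connected and $\pi_1(B)$ acts trivially on $H$, this identifies the cohomology of every fibre with $H$. Pullbacks of $E$ inherit these identifications.

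\begin{thmL}[{\cite[Thm A]{Pri25}}, Theorem \ref{thm:A}]\label{A}
Let $\pi\colon E\to B$ be a framed bundle over a connected manifold with fibre $M$. Suppose that $d\geq 3$ and that $\pi_1(B)$ acts trivially on $H$. Then configuration space integrals define a map of cdgas
\[Z_E\colon \CE(\osp\ltimes\GC_H)\longrightarrow\Omega(B).\]
Its homotopy class is independent of all choices and natural under pullback.
\end{thmL}

For $B$ a point, $Z_E$ is the partition function of Campos and Willwacher, and it corresponds to a Maurer--Cartan element $z_M\in\GC_H$. Its leading term $z_0$ records the Poincar\'e pairing. After twisting by $z_0$, the graphs with all vertices at least trivalent form a dg Lie subalgebra $\GC_H^{\geq3}$, and $z_M$ is gauge equivalent to $z_0+z_M^{\geq3}$ for some $z_M^{\geq 3}\in\MC(\GC_H^{\geq3})$. We reprove these facts below. Put
\[\gM=(\osp\ltimes\GC_H^{\geq3})^{z_M^{\geq3}}\langle0\rangle,\]
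where the superscript denotes twisting and $\langle 0\rangle$ keeps the elements of negative degree and the cocycles of degree zero. The assignment $\xi\mapsto z_0+z_M^{\geq3}+\xi$ on Maurer--Cartan elements is represented by a cdga map $q\colon\CE(\osp\ltimes\GC_H)\to\CE(\gM)$.

\begin{thmL}[{\cite[Thm B]{Pri25}}, Theorem \ref{thm:B}]\label{B}
Under the same assumptions there is a map of cdgas
\[I\colon\CE(\gM)\longrightarrow\Omega(B),\]
unique up to homotopy, such that $I\circ q$ is homotopic to $Z_E$. Its homotopy class is natural under pullback, so the cohomology of $\CE(\gM)$ gives characteristic classes.
\end{thmL}

The proof in \cite{Pri25} builds the input for the integrals in stages. A model $\Omega(B)\otimes H$ of $E$ is obtained from Halperin's theorem on relative Sullivan models and the perturbation lemma. It is made compatible with fibre integration by a Gram--Schmidt process. A propagator is then found by Poincar\'e duality on $E\times_BE$ and normalized as in \cite{CM10}. The model and the propagator each need a uniqueness argument. For Theorem \ref{B}, the normalization places $Z_E$ in an intermediate graph complex, from which one passes to $\gM$ by a comparison result of \cite{CW23}, a Sullivan model of $B$, and two applications of \cite{DR15}.

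Two observations remove these steps. First, the integrals require only the two equations \eqref{eq:datum}, and these are easier to solve together than separately. At each order of the Serre filtration, the equation for the propagator forces the next term of the connection to be ortho-symplectic. In turn, the obstruction to improving the propagator is absorbed by a change of the model. The induction works relative to a closed subset of $B$, so it also gives uniqueness. Second, the propagator need not be normalized. The graphs with a vertex of valence at most two have no cohomology in the degrees that matter, so one gauge transformation removes all of them. The same transformation prepares the truncation.

\begin{rem}\leavevmode
\begin{itemize}
\item[(i)] Several ingredients are standard, and we prove them only to keep the argument complete. The Stokes argument and Lemma \ref{lem:vanishing} are Kontsevich's \cite{Ko94} and are used here as in \cite{CW23,Pri25}. Lemma \ref{lem:gauge} is an elementary case of the Goldman--Millson theorem \cite{GM88}. Lemma \ref{lem:acyclic} uses the familiar argument with strings of bivalent vertices \cite{Ko93,Wil15}, which \cite[Sect.~7]{CW23} applies to a smaller class of decorated graphs. Building a model of a fibration by successive corrections goes back to Hirsch and Brown \cite{Hi53,Br59}, and the start of our induction is the construction of a propagator in \cite{BC98,CW23}. Beyond the definition of the graph complex, we quote only Hodge theory on a closed manifold and the facts in Section \ref{sec:FM}.
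\item[(ii)] That $z_M$, and hence $z_M^{\geq3}$, describes the real homotopy type of the configuration spaces of $M$ as a module over the little discs operad is a theorem of \cite{CW23}. Like the relation of $\gM$ to automorphisms of this module \cite{Wil23}, it interprets the classes and does not enter their construction. Campos and Willwacher use semi-algebraic forms. As in \cite[Rem.~5.3(ii)]{Pri25}, we define $z_M$ with smooth forms and do not compare the two settings.
\end{itemize}
\end{rem}

\section{Preliminaries}

All vector spaces are real, differentials have degree $+1$, and the Koszul sign rule applies throughout. We write $\Omega$ for smooth forms. The bundle $\pi\colon E\to B$ is always as in Theorem \ref{A}, with fibres oriented by the framing. The base need not be compact or orientable. Our orientation conventions are in Appendix \ref{app}.

\subsection{Compactified configuration spaces}\label{sec:FM}

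We use the following facts from \cite{AS94,Sin04}. For a finite set $V$, the space of injections $V\to M$ is the interior of a compact manifold with corners $\FM_M[V]$. This is natural for smooth families of diffeomorphisms, so we obtain bundles $\FM_E[V]\to B$. Here $\FM_E[1]=E$, and $\FM_E[2]$ is the oriented blow-up of the diagonal in $E\times_BE$. The maps $\pi_i$ and $\pi_{ij}$ that remember one or two of the points are smooth.

The fibrewise faces of codimension one correspond to the subsets $J\subset V$ with $|J|\geq2$. The framing identifies the face of $J$ with
\[\FM_E[V/J]\times\FM_d[J],\]
where $\FM_d[J]$ compactifies the injections $J\to\R^d$ modulo translation and scaling, and has dimension $d|J|-d-1$. In particular $\partial\FM_E[2]=E\times S^{d-1}$. For $i,j\in J$, the map $\pi_{ij}$ sends the face to $E\times S^{d-1}$ by recording the position of the cluster and the direction from $i$ to $j$. The other maps $\pi_{ij}$, and all $\pi_i$, factor through $\FM_E[V/J]$.

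We orient $S^{d-1}$ as the boundary of the \emph{exterior} of the unit ball, and let $\vol$ be its rotation invariant volume form of integral one. The involution $\sigma$ that exchanges the two points satisfies $\sigma^*\vol=(-1)^d\vol$.

\subsection{The graph complex}

The diagonal class $\Delta\in(H\otimes H)^d$ is characterized by
\begin{equation}\label{eq:diagonal}
\int_{M\times M}(x\otimes y)\cdot\Delta=\int_Mxy\qquad(x,y\in H).
\end{equation}
Equivalently, integrating $(1\otimes y)\cdot\Delta$ over the second factor gives $y$. It satisfies $\sigma\Delta=(-1)^d\Delta$, and $g\mapsto(g\otimes1)\Delta$ is a bijection $\End(H)\to H\otimes H$. We write $g\cdot\Delta=(g\otimes1+1\otimes g)\Delta$. Since $\Delta$ is inverse to the Poincar\'e pairing,
\[\osp=\{f\in\End^{<0}(H)\mid f\cdot\Delta=0\}.\]
Fix a homogeneous basis $f_\mu$ of $\osp$. The cdga $\CE(\osp)$ has generators $c^\mu$ of degree $1-|f_\mu|$, and its differential makes $\sum c^\mu f_\mu$ a Maurer--Cartan element.

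A \emph{graph} on a finite set $V$ is a monomial in graded commuting symbols
\[s^{ij}\ \text{ of degree }d-1,\qquad x^{(i)}\ \text{ of degree }|x|,\qquad v_i\ \text{ of degree }-d,\]
for $i,j\in V$ and homogeneous $x\in H$, that contains each $v_i$ exactly once. These symbols are its edges, decorations and vertices. We impose $s^{ji}=(-1)^ds^{ij}$, linearity in $x$ and $1^{(i)}=1$, and we identify graphs that differ by a relabelling of the vertices. Graphs are multiplied by disjoint union. The \emph{valence} of a vertex counts its half-edges and its decorations of positive degree.

Given an edge $e$ of a graph $\Gamma$, move it to the front, so that $\Gamma=s^{ij}v_j\Gamma'$. We cut and contract $e$ by
\[\Gamma\cut e=\Delta^{ij}v_j\Gamma',\qquad \Gamma/e=\Gamma'|_{j=i},\]
where $\Delta^{ij}$ places the two factors of $\Delta$ at $i$ and $j$, and where $\Gamma/e=0$ if $i=j$. Neither depends on the direction of $e$, since $s^{ij}v_jv_i=s^{ji}v_iv_j$.

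Let $W$ be the span of the $c^\mu$ and the non-empty connected graphs. The dg Lie algebra $L=\osp\ltimes\GC_H$ is defined by declaring $\CE(L)$ to be the free graded commutative algebra on $W$, with the above differential on the $c^\mu$ and with
\begin{equation}\label{eq:d}
d\Gamma=\sum_\mu c^\mu\,(f_\mu\Gamma)+\sum_e\bigl(\Gamma\cut e-\Gamma/e\bigr).
\end{equation}
Here $f_\mu$ acts on the decorations as a derivation. This is the complex of \cite[Sect.~5 and App.~A]{Pri25}; the symbols $v_i$ keep track of its signs.

\subsection{Weights and gauge equivalence}\label{sec:gauge}

Let $A$ be a non-negatively graded cdga. An element of degree $k$ of the dg Lie algebra $A\hot L$ is a linear map $W\to A$ of degree $k-1$. The Maurer--Cartan elements are the restrictions of the cdga maps $\CE(L)\to A$.

Let $\Gamma$ be a connected graph with $n$ vertices, of which $n_3$ have valence at least three, and with first Betti number $\ell$. We define \emph{weights} by
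\[w(\Gamma)=|\Gamma|-1+n+n_3+2\ell,\qquad w(c^\mu)=|c^\mu|-1,\]
and add them in products. No term of the differential raises the weight. Indeed, the degree goes up by one and $n_3$ never increases. A contraction lowers $n$, a cut of a non-separating edge lowers $\ell$, and every other term is a product of two generators, whose weight contains the summand $-1$ twice.

Let $G^p\subset A\hot L$ consist of the maps that vanish in weights less than $p$. This filtration is complete, $dG^p\subset G^p$ and $[G^p,G^q]\subset G^{p+q}$. Elements of degree one lie in $G^0$, and elements of degree at most zero lie in $G^1$. Hence the group $\exp(A\hot L)^0$ is defined. It acts on Maurer--Cartan elements by the usual formula
\begin{equation}\label{eq:gauge}
e^\xi\cdot z=z-\frac{e^{\ad\xi}-1}{\ad\xi}\bigl(d\xi+[z,\xi]\bigr).
\end{equation}

Two cdga maps to $\Omega(B)$ are \emph{homotopic} if they are the restrictions to $t=0$ and $t=1$ of a map to $\Omega(B\times\R)$. This is the same as gauge equivalence. In one direction, $e^{t\xi}\cdot z$ is a homotopy. In the other, a homotopy $z_t+dt\,\xi_t$ satisfies $\dot z_t=d\xi_t+[z_t,\xi_t]$, and the path $-\xi_t$ integrates, one weight at a time, to a path of gauge transformations with this flow. The same argument applies to $\gM$ in place of $L$.

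\begin{lem}\label{lem:gauge}
Let $\fL=G^1\supset G^2\supset\cdots$ be a complete filtered dg Lie algebra and $\fK$ a closed dg Lie subalgebra. Suppose that each $Q_p=(\fK+G^p)/(\fK+G^{p+1})$ has $H^0(Q_p)=H^1(Q_p)=0$. Then $\MC(\fK)\to\MC(\fL)$ is a bijection on gauge equivalence classes.
\end{lem}

\begin{proof}
Suppose that $z\in\MC(\fL)$ lies in $\fK+G^p$. By the Maurer--Cartan equation it is a cocycle in $Q_p$, so there it equals $d\xi$ for some $\xi\in G^p$. Since $e^\xi\cdot z\equiv z-d\xi$ modulo $G^{p+1}$, we have $e^\xi\cdot z\in\fK+G^{p+1}$. The product of these transformations for $p=1,2,\dots$ converges, which proves surjectivity.

Now let $x,y\in\MC(\fK)$ and $y=e^\xi\cdot x$ with $\xi\in G^p$. Then $d\xi\equiv x-y$ modulo $G^{p+1}$, so $\xi$ is a cocycle in $Q_p$. Thus $\xi\equiv\kappa+d\lambda$ with $\kappa\in\fK\cap G^p$ and $\lambda\in G^p$. By \eqref{eq:gauge}, $e^{-d\lambda-[x,\lambda]}$ fixes $x$. Therefore $e^{-\kappa}e^\xi e^{-d\lambda-[x,\lambda]}$, which lies in $\exp G^{p+1}$, carries $x$ to $e^{-\kappa}\cdot y$. Repeat this with $e^{-\kappa}\cdot y$ in place of $y$. The product of the elements $e^{-\kappa}$ converges in $\exp\fK^0$ and carries $y$ to $x$.
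\end{proof}

\section{Models and propagators for bundles}

In this section we construct all the forms that enter the integrals. Let $\Omega_\flat(E)\subset\Omega(\FM_E[2])$ be the subcomplex of forms whose restriction to the boundary $E\times S^{d-1}$ is pulled back from $E$. It contains $\Omega(E\times_BE)$.

\begin{defn}\label{def:datum}
A triple $(F,\theta,\phi)$ is \emph{admissible} if
\begin{itemize}
\item[(i)] $F\in\Omega(B)\otimes\osp$ has total degree one;
\item[(ii)] $\theta\colon H\to\Omega(E)$ is linear of degree zero, and on every fibre $\theta(x)$ is closed and represents $x$;
\item[(iii)] $\phi\in\Omega^{d-1}(\FM_E[2])$ satisfies $\sigma^*\phi=(-1)^d\phi$ and restricts on the boundary to $\vol+\eta$ for some $\eta\in\Omega^{d-1}(E)$.
\end{itemize}
Put $\theta^{\otimes2}(x\otimes y)=\pi_1^*\theta(x)\wedge\pi_2^*\theta(y)$, and extend $\theta$ and $\theta^{\otimes2}$ linearly over $\Omega(B)$. An admissible triple is a \emph{Feynman datum} if
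\begin{equation}\label{eq:datum}
d\theta(x)=\theta(Fx)\quad\text{for all }x\in H,\qquad\qquad d\phi=\theta^{\otimes2}(\Delta).
\end{equation}
\end{defn}

We solve these equations along the Serre filtration. A form lies in $\cF^p$ if, in local trivializations, all its terms have degree at least $p$ along $B$. The following lemma computes the first page of the resulting spectral sequence.

\begin{lem}\label{lem:E1}
Let $(\mathcal A,U)$ be $(\Omega(E),H)$ or $(\Omega_\flat(E),H\otimes H)$. Taking cohomology classes along the fibres gives an isomorphism
\[H(\cF^p\mathcal A/\cF^{p+1}\mathcal A)\cong\Omega^p(B)\otimes U.\]
\end{lem}

\begin{proof}
The differential on the quotient is $C^\infty(B)$-linear, so by a partition of unity we may assume $E=B\times M$. The quotient then consists of the $p$-forms on $B$ with values in $\Omega(M)$ or $\Omega_\flat(M)$, with the fibrewise differential. We must show that the latter complex has cohomology $U$, and that a smooth family of exact elements has a smooth family of primitives. For forms on $M$ or on $M\times M$, the Green operator of a fixed metric provides such primitives.

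We reduce $\Omega_\flat(M)$ to $\Omega(M\times M)$. A tubular neighbourhood of the diagonal gives a collar of $\FM_M[2]$. Sliding along it, choose a smooth homotopy $r_t$ of self-maps, fixed on the boundary, such that $r_0$ is the identity and $r_1$ projects a smaller collar onto the boundary. For $\alpha\in\Omega_\flat(M)$, the form $r_1^*\alpha$ is pulled back from $M$ near the diagonal, so it is smooth on $M\times M$. The homotopy operator of $r_t$ produces forms that restrict to zero on the boundary. Hence a closed $\alpha$ is cohomologous to $r_1^*\alpha$ within $\Omega_\flat(M)$, smoothly in families.

It remains to see that $H\otimes H\to H(\Omega_\flat(M))$ is injective. If $\beta\in\Omega(M\times M)$ is closed and $\lambda\in\Omega_\flat(M)$, then $\int\beta\wedge d\lambda=0$, because the boundary term is a form of degree $2d-1$ pulled back from $M$. Injectivity follows by Poincar\'e duality on $M\times M$.
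\end{proof}

If $\alpha\in\cF^p$ and $d\alpha\in\cF^{p+1}$, we write $[\alpha]_p\in\Omega^p(B)\otimes U$ for its class. It vanishes exactly when $\alpha\in d\cF^p+\cF^{p+1}$. For an admissible triple and $u\in\Omega^p(B)\otimes U$, the class of $\theta(u)$, respectively $\theta^{\otimes2}(u)$, is $u$.

\begin{prop}\label{prop:datum}
The bundle $E$ has a Feynman datum. If a Feynman datum is given over a neighbourhood of a closed set $C\subset B$, there is one over $B$ that agrees with it near $C$. In every Feynman datum, $F$ is a Maurer--Cartan element.
\end{prop}

\begin{proof}
Admissible triples exist: take $F=0$, take $\theta$ from Lemma \ref{lem:E1} with $p=0$, and symmetrize any extension of $\vol$. For an admissible triple, let $D=d+F$ act on $\Omega(B)\otimes H$ and consider the two errors
\[R=d\theta-\theta D,\qquad S=d\phi-\theta^{\otimes2}(\Delta)\in\Omega_\flat^d(E).\]
The map $R$ is $\Omega(B)$-linear. Differentiating, and using $F\cdot\Delta=0$, we find for $x\in H$
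\begin{align}
dR(x)&=-R(Fx)-\theta(D^2x),\label{eq:dR}\\
dS&=-(R\otimes\theta+\theta\otimes R)(\Delta).\label{eq:dS}
\end{align}
Say that the triple has \emph{order $p$} if $R(H)\subset\cF^p$ and $S\in\cF^p$. These forms have degree at most $d+1$, so a triple of order $d+2$ is a Feynman datum.

We first reach order one. Condition (ii) gives $R(H)\subset\cF^1$. On a fibre, Stokes' theorem and \eqref{eq:face} give, for every closed $d$-form $\beta$ on $M\times M$,
\[\int_{\FM_M[2]}\beta\wedge d\phi=\int_{M\times S^{d-1}}\beta\wedge(\vol+\eta)=\int_M\beta|_{\mathrm{diagonal}}.\]
So $[d\phi]_0=\Delta$ by \eqref{eq:diagonal}, and $S\equiv d\lambda$ modulo $\cF^1$ for some $\lambda\in\Omega_\flat(E)$. By averaging we may assume $\sigma^*\lambda=(-1)^d\lambda$. Replacing $\phi$ by $\phi-\lambda$ gives order one.

Now suppose that the triple has order $p\geq1$. We raise the order in three steps.

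\smallskip
\emph{Step 1: the leading term of $R$ is ortho-symplectic.} Suppose that the lowest non-zero component of $D^2x$ lies in $\Omega^k(B)\otimes H$ with $k\leq p$. This component is $[\theta(D^2x)]_k$. But $\theta(D^2x)\in d\cF^k+\cF^{k+1}$ by \eqref{eq:dR}, a contradiction. Hence
\begin{equation}\label{eq:flat}
D^2x\in\Omega^{>p}(B)\otimes H,
\end{equation}
and \eqref{eq:dR} shows $dR(x)\in\cF^{p+1}$. We may therefore define $a\in\Omega^p(B)\otimes\End^{1-p}(H)$ by $ax=[R(x)]_p$. Since $S\in\cF^p$ we have $[dS]_p=0$, so \eqref{eq:dS} gives
\[a\cdot\Delta=0.\]
For $p\geq2$ this says that $a\in\Omega^p(B)\otimes\osp$. For $p=1$ we have $ax=[d\theta(x)]_1$, since $F$ has form degree at least two. In a local trivialization this is the derivative along $B$ of the fibrewise class of $\theta(x)$. That class is constant, so $a=0$.

\smallskip
\emph{Step 2: correcting $R$.} By Lemma \ref{lem:E1} there is a linear map $\rho\colon H\to\cF^p\Omega(E)$ with $R(x)\equiv\theta(ax)+d\rho(x)$ modulo $\cF^{p+1}$. Replace $(F,\theta)$ by $(F+a,\theta-\rho)$. The first error becomes
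\[R(x)-\theta(ax)-d\rho(x)+\rho\bigl((F+a)x\bigr)\in\cF^{p+1},\]
and $S$ remains in $\cF^p$.

\smallskip
\emph{Step 3: correcting $S$.} Now $dS\in\cF^{p+1}$ by \eqref{eq:dS}, so $[S]_p$ is defined. Write $[S]_p=2(g\otimes1)\Delta$ with $g\in\Omega^p(B)\otimes\End^{-p}(H)$. Since $S$ and $\Delta$ have the same symmetry under $\sigma$, we also have $[S]_p=2(1\otimes g)\Delta$. Thus $[S]_p=g\cdot\Delta$, that is,
\[S\equiv\theta^{\otimes2}(g\cdot\Delta)+d\lambda\quad\text{modulo }\cF^{p+1}\]
for some $\lambda\in\cF^p\Omega_\flat(E)$, which we symmetrize as before. Replace $(\theta,\phi)$ by $(\theta+\theta g,\phi-\lambda)$. The second error becomes
\[S-d\lambda-\theta^{\otimes2}(g\cdot\Delta)-\theta^{\otimes2}\bigl((g\otimes g)\Delta\bigr),\]
which lies in $\cF^{p+1}$ because $2p\geq p+1$. The first error changes by $d\theta(gx)-\theta(gFx)\in\cF^{p+1}$. The restriction of $\theta$ to the fibres has not changed, so the new triple is admissible and has order $p+1$.

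\smallskip
For the relative statement, note that admissible triples can be patched with a partition of unity on $B$. So we may start with a triple that equals the given datum near $C$. Then $R$, $S$, $a$ and $g$ vanish near $C$. The differential on $\cF^p/\cF^{p+1}$ is $C^\infty(B)$-linear, so after multiplication by a cutoff function $\rho$ and $\lambda$ vanish on a smaller neighbourhood of $C$. As there are only finitely many steps, the triple is unchanged near $C$.

Finally, a Feynman datum has order $p$ for every $p$. So \eqref{eq:flat} gives $D^2=0$, which is the Maurer--Cartan equation for $F$.
\end{proof}

\section{The fibrewise partition function}

Fix a Feynman datum and write $F=\sum F^\mu f_\mu$. To a monomial $\gamma$ in edges and decorations on $\{1,\dots,n\}$ we assign a form $\omega(\gamma)$ on $\FM_E[n]$, multiplicatively, by
\[x^{(i)}\mapsto\pi_i^*\theta(x),\qquad s^{ij}\mapsto\pi_{ij}^*\phi\quad(i\neq j),\qquad s^{ii}\mapsto\pi_i^*\eta.\]
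This respects the relations, since $\theta(1)=1$ and the symmetry of $\phi$ forces $\eta=0$ for odd $d$. We define
\begin{equation}\label{eq:Z}
Z_E(c^\mu)=F^\mu,\qquad Z_E(\gamma\,v_1\cdots v_n)=\int_{\FM_E[n]\to B}\omega(\gamma),
\end{equation}
with the fibre oriented as in Appendix \ref{app}. There we also check that the second formula is invariant under relabelling and multiplicative. Most boundary faces will be discarded by the following lemma.

\begin{lem}[Kontsevich]\label{lem:vanishing}
Let $d,k\geq3$, and let $\vol_{ij}\in\Omega(\FM_d[k])$ be the pullback of $\vol$ along the direction from $i$ to $j$. Every product of such forms has integral zero.
\end{lem}

\begin{proof}
Regard the product as a graph on $k$ vertices. We may assume that it has the top degree $dk-d-1$. If all valences were at least three, the degree would be at least $\frac32k(d-1)\geq dk$. So some vertex $i$ has valence at most two.

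If the valence is at most one, the edges away from $i$ give a form of degree at least $dk-2d$. It is pulled back from $\FM_d[k-1]$, which has dimension $dk-2d-1$, so it vanishes.

Otherwise $i$ has neighbours $j$ and $l$. If $j=l$, the product contains $\vol_{ij}^2=0$. If $j\neq l$, consider the involution $x_i\mapsto x_j+x_l-x_i$, which is defined off a null set. It changes the orientation by $(-1)^d$. It exchanges $\vol_{ji}$ and $\vol_{il}$, so it changes the form by $(-1)^{d-1}$. Hence the integral equals its negative.
\end{proof}

\begin{thm}\label{thm:A}
Formula \eqref{eq:Z} defines a map of cdgas $Z_E\colon\CE(L)\to\Omega(B)$. Its homotopy class does not depend on the Feynman datum and is natural under pullback.
\end{thm}

\begin{rem}
The model and propagator chosen in \cite{Pri25} form a Feynman datum, and \eqref{eq:Z} is the formula used there. So $Z_E$ is Prigge's invariant.
\end{rem}

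\begin{proof}
On the generators $c^\mu$, the map commutes with $d$ because $F$ is a Maurer--Cartan element. For $\Gamma=\gamma\,v_1\cdots v_n$, Stokes' formula \eqref{eq:Stokes} reads
\[dZ_E(\Gamma)=\int d\omega(\gamma)+(-1)^{|\Gamma|}\sum_{|J|\geq2}\int_{\text{face of }J}\omega(\gamma).\]
We compute $d\omega(\gamma)$ from \eqref{eq:datum}, whose restriction to the boundary also gives $d\eta$. The first summand is then the value of $Z_E$ on $\sum c^\mu(f_\mu\Gamma)+\sum_e\Gamma\cut e$.

On the face of $J$, an edge between distinct $i,j\in J$ contributes the factor $\vol_{ij}+\eta$. The form $\eta$ and all other factors are pulled back from the configuration space in which $J$ is collapsed to a point. So by Lemma \ref{lem:vanishing} the faces with $|J|\geq3$ contribute nothing. If $J=\{i,j\}$, a term has non-zero integral over $S^{d-1}$ only if exactly one edge $e$ between $i$ and $j$ contributes $\vol_{ij}$. Any other such edges contribute $\eta$, the form of a loop at the collapsed vertex. This term integrates to $(-1)^{|\Gamma|+1}Z_E(\Gamma/e)$; the sign is computed in \eqref{eq:sign}. Hence the second summand is $-\sum_eZ_E(\Gamma/e)$, and $dZ_E(\Gamma)=Z_E(d\Gamma)$ by \eqref{eq:d}.

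Given two Feynman data, apply Proposition \ref{prop:datum} to $E\times\R\to B\times\R$ and $C=B\times\{0,1\}$, prescribing one of them near each component of $C$. The resulting partition function is a homotopy between the two maps. Finally, a Feynman datum pulls back along any smooth $h\colon B'\to B$, and fibre integration commutes with pullback. For this choice $Z_{h^*E}=h^*Z_E$.
\end{proof}

We write $z_E\in\MC(\Omega(B)\hot L)$ for the corresponding Maurer--Cartan element. Pulling back along paths in $B$ shows that its value at any point is gauge equivalent to $z_M$.

\section{Reduction to trivalent graphs}

In this last section we deduce Theorem \ref{B} from Lemma \ref{lem:gauge}. Let $Z_0\colon\CE(L)\to\R$ be the algebra map with
\[Z_0(x^{(1)}y^{(1)}v_1)=\int_Mxy\qquad(x,y\in H),\]
where $x$ or $y$ may be $1$, and which vanishes on all other connected graphs and on the $c^\mu$. Let $z_0\in\GC_H$ be the corresponding element.

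Call a vertex a \emph{tip} if it has exactly one half-edge and at most one decoration of positive degree. If $j$ is a tip with edge $e$, then $\Gamma=s^{ij}v_jx^{(j)}\Gamma''$, possibly with $x=1$, and $\Gamma\cut e=x^{(j)}\Delta^{ij}v_j\Gamma''$. So by \eqref{eq:diagonal},
\begin{equation}\label{eq:tip}
\text{applying $Z_0$ to the component $\{j\}$ of $\Gamma\cut e$ gives $x^{(i)}\Gamma''=\Gamma/e$.}
\end{equation}

It follows that $z_0$ is a Maurer--Cartan element. Indeed, $Z_0(d\Gamma)=0$ is clear unless the connected graph $\Gamma$ has exactly one edge. If this edge is a loop, then for degree reasons we may assume that there are no decorations, and we obtain $\chi(M)$, which vanishes as $M$ is framed. If the edge ends in a tip, its cut and its contraction cancel by \eqref{eq:tip}. Otherwise both ends have at least two decorations, and both terms vanish.

The differential of the twisted Lie algebra $L^{z_0}$ is dual to a differential $\partial$ on $W$. It arises from $d$ by replacing each product $uu'$ of generators by $Z_0(u)u'+uZ_0(u')$. Let $\partial_0$ be the part of $\partial$ that preserves the weight. Let $N\subset W$ be the span of the connected graphs that have a vertex of valence at most two.

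\begin{lem}\label{lem:acyclic}
We have $\partial N\subset N$, and the cohomology of $(N,\partial_0)$ is concentrated in negative degrees.
\end{lem}

\begin{proof}
Let $m(e)\in\{0,1,2\}$ be the number of ends of $e$ that are tips. By \eqref{eq:d} and \eqref{eq:tip},
\begin{equation}\label{eq:partial}
\partial\Gamma=\sum_e\bigl(m(e)-1\bigr)\,\Gamma/e+\partial'\Gamma,
\end{equation}
where $\partial'\Gamma$ collects three kinds of terms:
\begin{itemize}
\item[(a)] cuts of non-separating edges;
\item[(b)] terms in which a vertex with one half-edge and two decorations is cut off and evaluated by $Z_0$, leaving a decoration of degree $d$ at its neighbour;
\item[(c)] the terms $c^\mu Z_0(f_\mu\Gamma)$. As $f_\mu$ preserves the pairing, these vanish unless $\Gamma$ is a single vertex with three decorations and no edge.
\end{itemize}
Terms (a) lower $\ell$, and terms (b) and (c) lower both $n$ and $n_3$. So $\partial'$ lowers the weight. It neither removes a vertex of valence at most two nor raises a valence, so it preserves $N$. In the sum in \eqref{eq:partial}, a term lowers the weight exactly if both ends of $e$ have valence at least three. The other terms of this sum make up $\partial_0$.

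A path from $i$ to $j$ through $k\geq0$ undecorated bivalent vertices is a factor
\[P_k=(s^{i1}v_1)(s^{12}v_2)\cdots(s^{k-1,k}v_k)\,s^{kj},\qquad P_0=s^{ij}.\]
For $k\geq1$, contracting its $r$-th edge gives $(-1)^{r-1}P_{k-1}$. For $r\leq k$ this holds because each bracket is odd. For $r=k+1$ use in addition $s^{k-1,k}v_ks^{kj}=-s^{jk}v_ks^{k-1,k}$, reading the index $0$ as $i$.

If $\Gamma\in N$, a term of the sum in \eqref{eq:partial} can lie outside $N$ only when $\Gamma$ has a single vertex of valence at most two, this vertex is the middle of a path $P_1$, and $e$ belongs to that path. The two such terms cancel. So $\partial N\subset N$.

The complex $(N,\partial_0)$ is the direct sum of the following three parts.

\smallskip
(I) \emph{Graphs with $n_3\geq1$.} Such a graph consists of its vertices of valence at least three, its tips, and paths $P_k$ between them. Fix this shape and let the lengths vary. We obtain the coinvariants, under the finite symmetry group of the shape, of a tensor product of the space of decorations with one complex for each path.

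For a path without a tip, $\partial_0P_0=0$, and for $k\geq1$ all $k+1$ edges are contracted. So $\partial_0P_k=-P_{k-1}$ for even $k\geq2$, and $\partial_0P_k=0$ otherwise. This complex is the sum of $\R P_0$ and the acyclic span of $P_1,P_2,\dots$. For a path ending in a tip, the last edge does not contribute. So $\partial_0P_k=-P_{k-1}$ for odd $k$, and $\partial_0P_k=0$ for even $k$. This complex is acyclic. A graph in $N$ has a tip or a path with $k\geq1$, so each summand belonging to $N$ has an acyclic tensor factor.

\smallskip
(II) \emph{Paths with two tips, and single vertices without edges.} These are the graphs $T_k=P_kv_jv_ix^{(i)}y^{(j)}$ for $k\geq0$ and $T_{-1}=v_ix^{(i)}y^{(i)}$, where $x,y\in H$, taken modulo reflection. Formula \eqref{eq:partial} gives $\partial_0T_k=T_{k-1}$ for even $k$, and $\partial_0T_k=0$ for odd $k$. (For $k=0$ the only edge has $m(e)=2$.) So this part is acyclic too.

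\smallskip
(III) \emph{Undecorated circles.} A circle with $k\geq1$ vertices has degree $k(d-1)-kd=-k<0$.
\end{proof}

Let $L^{\geq3}=\osp\ltimes\GC_H^{\geq3}$ be the annihilator of $N$ in $L^{z_0}$. It is a subcomplex by Lemma \ref{lem:acyclic}. It is closed under the bracket because neither a cut nor the action of $\osp$ raises a valence.

\begin{rem}
The differential of $L^{\geq3}$ sends $f\in\osp$ to $[z_0,f]$, which is dual to the terms (c). This element is taken to be zero in the proof of \cite[Thm 6.1]{Pri25}, but it need not vanish. For the $3$-torus, let $f=\partial/\partial x_1$ and let $\Gamma$ be the vertex with decorations $x_1$, $x_2$ and $x_3x_1$. Then $Z_0(f\Gamma)=\pm1$. We therefore always give $L^{\geq 3}$ the differential inherited from $L^{z_0}$, and define $\gM$ accordingly; compare \cite{Fe21,FNW21}.
\end{rem}

\begin{cor}\label{cor:reduce}
Let $A\subset\Omega(B)$ be a sub-cdga whose inclusion is a quasi-isomorphism. Then $z_E$ is gauge equivalent to $z_0+y$ for some $y\in\MC(A\hot L^{\geq3})$, and $y$ is unique up to gauge equivalence in $A\hot L^{\geq3}$.
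\end{cor}

\begin{proof}
Let $\fL=G^1(\Omega(B)\hot L^{z_0})$ and $\fK=\fL\cap(A\hot L^{\geq3})$. A generator of degree at least zero and weight at most zero has degree zero, $n=1$ and $n_3=\ell=0$. So it has the form $x^{(1)}y^{(1)}v_1$. On these generators $Z_E=Z_0$ by Definition \ref{def:datum}(ii), and hence $z_E-z_0\in\MC(\fL)$. They also lie in $N$, so $\fK$ agrees with $A\hot L^{\geq3}$ in degrees at most one.

Write a subscript $p$ for the part of weight $p$, with differential $\partial_0$. The complex $Q_p$ of Lemma \ref{lem:gauge} fits into an exact sequence
\[0\to\Hom\bigl((W/N)_p,\Omega(B)/A\bigr)\to Q_p\to\Hom\bigl(N_p,\Omega(B)\bigr)\to0,\]
in which maps of degree $k-1$ are placed in degree $k$. The left term is acyclic. The right term has cohomology $\Hom(H(N_p),H(B))$. By Lemma \ref{lem:acyclic} this contains only maps of positive degree. Thus $H^k(Q_p)=0$ for $k\leq1$, and Lemma \ref{lem:gauge} applies.
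\end{proof}

For $B$ a point, the corollary provides the element $z_M^{\geq3}$, uniquely up to gauge equivalence. It lies in $\GC_H^{\geq3}$ because it has degree one. Fix any such element, and with it $\gM$ and $q$ as in the introduction.

\begin{thm}\label{thm:B}
There is a map of cdgas $I\colon\CE(\gM)\to\Omega(B)$, unique up to homotopy, such that $I\circ q$ is homotopic to $Z_E$. Its homotopy class is natural under pullback.
\end{thm}

\begin{proof}
We need an element $\xi\in\MC(\Omega(B)\hot\gM)$, unique up to gauge equivalence, such that $z_0+z_M^{\geq3}+\xi$ is gauge equivalent to $z_E$. A superscript $(k)$ will denote the component of form degree $k$.

Choose a complement $A^1$ of $d\Omega^0(B)$ in $\Omega^1(B)$, and put $A=\R\oplus A^1\oplus\Omega^{\geq2}(B)$. This is a sub-cdga, and its inclusion is a quasi-isomorphism because $B$ is connected. Let $y$ be as in Corollary \ref{cor:reduce}. Then $y^{(0)}$ is constant, and restriction to a point shows that $z_0+y^{(0)}$ is gauge equivalent to $z_M$. By the corollary for a point, a constant gauge transformation in $L^{\geq3}$ arranges that $y^{(0)}=z_M^{\geq3}$.

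Put $\xi=y-z_M^{\geq3}$. This is a Maurer--Cartan element for the differential twisted by $z_M^{\geq3}$. We have $\xi^{(0)}=0$, and $\xi^{(k)}$ takes values in degree $1-k$. The part of the Maurer--Cartan equation of form degree one says that $\xi^{(1)}$ takes values in cocycles. So $\xi$ takes values in $\gM$, which proves existence.

Let $\xi$ and $\xi'$ be two solutions. By Corollary \ref{cor:reduce} with $A=\Omega(B)$, there is $\zeta\in(\Omega(B)\hot L^{\geq3})^0$ with $e^\zeta\cdot(z_M^{\geq3}+\xi)=z_M^{\geq3}+\xi'$. At each point of $B$, the transformation $e^{\zeta^{(0)}}$ fixes $z_M^{\geq3}$. The operator in front of the bracket in \eqref{eq:gauge} is invertible, so $\zeta^{(0)}$ takes values in cocycles for the twisted differential. The other components of $\zeta$ take values in negative degrees. Hence $\zeta\in\Omega(B)\hot\gM$, which proves uniqueness.

Finally, let $h\colon B'\to B$ be a smooth map of connected manifolds. By Theorem \ref{thm:A}, $h^*\circ I\circ q$ is homotopic to $Z_{h^*E}$. By uniqueness, $h^*\circ I$ is homotopic to the map associated with $h^*E$.
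\end{proof}

\appendix
\section{Orientations and signs}\label{app}

Fibre integration is normalized by $\int\pi^*\beta\wedge\alpha=\beta\wedge\int\alpha$, and boundaries are oriented with the outward normal first. For a compact fibre of dimension $k$, Stokes' formula is then
\begin{equation}\label{eq:Stokes}
d\int\alpha=\int d\alpha+(-1)^{|\alpha|-k}\int_\partial\alpha.
\end{equation}

Let $o_i$ be the orientation of the $i$-th copy of $M$. For the graph $\gamma\,v_1\cdots v_n$ we orient the fibre by $o_n\wedge\dots\wedge o_1$. The $o_i$ and the $v_i$ permute with the same signs, so \eqref{eq:Z} is invariant under relabelling. The configuration space of a disjoint union has full measure in the fibre product of the two configuration spaces. If $\gamma$ is a monomial on $n$ vertices and $\gamma'$ a monomial on further vertices, Fubini's theorem therefore gives
\[\int\omega(\gamma)\wedge\omega(\gamma')=(-1)^{dn|\gamma'|}\int\omega(\gamma)\wedge\int\omega(\gamma').\]
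This is also the sign of moving $v_1\cdots v_n$ past $\gamma'$, so \eqref{eq:Z} is multiplicative.

Suppose that $o_j$ is the last of the $n$ factors of the orientation, and consider the face on which $j$ approaches $i$. There $o_j$ is the outward normal followed by our orientation of $S^{d-1}$. Moving the normal to the front shows that the oriented face is
\begin{equation}\label{eq:face}
(-1)^{d(n-1)}\,\FM_M[n-1]\times S^{d-1}.
\end{equation}
Now let $\Gamma=s^{ij}v_j\gamma\nu=(-1)^{|\gamma|}\gamma\,s^{ij}v_j\nu$, where $\nu$ is the product of the other $n-1$ vertex symbols. On this face, the term in which the displayed edge $e$ contributes $\vol_{ij}$ integrates to
\begin{equation}\label{eq:sign}
(-1)^{|\gamma|+d(n-1)}Z_E\bigl((\gamma\nu)|_{j=i}\bigr)=(-1)^{|\Gamma|+1}Z_E(\Gamma/e).
\end{equation}

\end{document}
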